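\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gs}{G^{\mathrm{smar}}}
\newcommand{\Gm}{G^{\mathrm{mar}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ml}{Ml}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A sign character \\ for $\mu$-constant monodromy}
\author{Claude}
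\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Hertling's conjecture that no $\mu$-constant family of isolated hypersurface singularities of multiplicity at least three has monodromy $-\id$ on the Milnor lattice. For every singularity we construct a character of order two on the automorphism group of the Seifert form, given explicitly by determinants on the eigenspaces of the classical monodromy. It is nontrivial on $-\id$, and in multiplicity at least three it is trivial on all $\mu$-constant monodromies. This also provides the a priori description of an index two subgroup for which Hertling asked. The character is a fixed point index of the square of the classical monodromy in a one-parameter family, and it vanishes for symplectic reasons.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

Monodromy acts on the Milnor lattice $\Ml(f)$ of an isolated hypersurface singularity $f:(\C^{n+1},0)\to(\C,0)$ in two ways. Moving the value of~$f$ around zero gives the classical monodromy~$h$. Moving the germ itself along loops of singularities with constant Milnor number~$\mu$ gives a group $\Gs(f)$, the \textsl{$\mu$-constant monodromy group} of Hertling \cite{He}. It lies in the group $G_\Z(f)$ of automorphisms which preserve the Seifert form, and its cosets label the components of the moduli space of strongly marked singularities. The basic problem is to locate $\Gs(f)$ inside $G_\Z(f)$.

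The element $-\id$ is the first test case. If $f$ has multiplicity two it can be written as $f'(x_0,\ldots,x_{n-1})+x_n^2$, and rotating the coefficient of $x_n^2$ produces $-\id$. Hertling conjectured that this is the only way to obtain it \cite[Conj.\,3.2(b)]{He}:
\begin{quote}
If all singularities in the $\mu$-homotopy class of $f$ have multiplicity at least three, then $-\id\notin\Gs(f)$.
\end{quote}
Equivalently, $\Gs(f)$ should have index two in $\Gm(f)=\pm\Gs(f)$. Hertling also asked how such a subgroup could be recognised a priori.

The conjecture is known for Brieskorn-Pham singularities with pairwise coprime exponents, and for all singularities of modality at most two, where Gauss and Hertling computed the groups case by case \cite{He,GH1,GH2}. In general it is known that in multiplicity at least three $-\id$ is neither a power of~$h$ nor induced by a symmetry of~$f$ \cite[Thm.\,3.3(d),(g)]{He}. In the present paper we prove the conjecture in full and answer the question.

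\medskip

Let us first describe the mechanism informally. By results of A'Campo and Deligne \cite{AC1,AC2}, the Lefschetz number of the $k$-th iterate of the monodromy vanishes for $0<k<\mult f$. Over a loop of singularities the fixed points of the second iterate sweep out circles. These carry framings, so besides the Lefschetz number there is an invariant in the framed bordism group $\pi_1^s=\Z/2$. For an arbitrary family of maps such an invariant cannot be read off from homology. For a family of \textsl{squares} it can, because the ambiguity enters twice. In this way one obtains a homomorphism
\begin{equation}
\chi:G_\Z(f)\longrightarrow\Z/2\,,\qquad \chi(-\id)=1\,.
\end{equation}

The character has an elementary description. For $u\in G_\Z(f)$ and a root of unity~$\zeta$, let $D_u(\zeta)$ be the determinant of~$u$ on the generalised $\zeta$-eigenspace of~$h$. Define functions $a_N,b_N$ on roots of unity by
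\begin{equation}\label{eq:ab}
a_N(\zeta)=-1\,,\quad b_N(\zeta)=\zeta\quad\text{if }\zeta^N=1\,,\qquad a_N(\zeta)=b_N(\zeta)=1\quad\text{otherwise.}
\end{equation}
In Proposition~\ref{prop:formula} we show that there are unique $e_N\in\Z/2$ and $c_N\in\Z/N$, almost all zero, with
\begin{equation}\label{eq:formula}
D_u=\prod_{N\text{ odd}}a_N^{e_N}\prod_{N\geqslant2}b_N^{c_N}\,,\qquad\text{and that}\qquad \chi(u)=e_1+c_2\,.
\end{equation}
Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that for every singularity of multiplicity at least three, in any number of variables,
\begin{equation}\label{eq:main}
\Gs(f)=\Gm(f)\cap\ker\chi\,.
\end{equation}
Thus $-\id\in\Gs(f)$ if and only if $\mult f=2$.

\medskip

To prove \eqref{eq:main} it is not enough to remove the points of period two for each member of a family separately. The constructions which do so depend on a resolution, and an arbitrary $\mu$-constant loop does not come with a simultaneous one. Circles of periodic points may therefore appear when we interpolate between two choices. We show that their total framed bordism class is zero if the interpolation is symplectic (Proposition~\ref{prop:rigid}).

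Several ingredients are due to others. The fixed point index for families is Dold's \cite{Do}; see \cite{GN,MP} for further developments of one-parameter and periodic point theory. Representatives of the monodromy without fixed points go back to A'Campo and L\^e \cite{AC2,Le}. The idea of making them symplectic in order to detect the multiplicity is due to McLean \cite{McL}. Fern\'andez de Bobadilla and Pe\l ka \cite{FP} developed it to prove that $\mu$-constant families are equimultiple. Our Proposition~\ref{prop:free} is a variant of their constructions, for which we give a direct proof. Where these authors use Floer homology, we use generating functions \cite{Ch,Vi}, which retain the framings.

Section~\ref{sec:background} collects background, and Section~\ref{sec:chi} constructs and computes~$\chi$. Section~\ref{sec:symp} contains the statement about symplectic isotopies, which we apply to Milnor fibrations in Section~\ref{sec:milnor}. We close with examples in Section~\ref{sec:examples}.

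\section{Topological background}\label{sec:background}

In this section we fix notation and state the facts about Milnor lattices and fixed point indices that we need.

\subsection{Milnor lattices in families}\label{subsec:lattices}

A \textsl{singularity} is a holomorphic germ $f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point at the origin. Its Milnor fibre is homotopy equivalent to a wedge of $\mu$ spheres of dimension~$n$, and its link is $(n-2)$-connected \cite{Mi1}. The Milnor lattice $\Ml(f)$ is the reduced $n$-th homology of the fibre. The classical monodromy~$h$ is quasi-unipotent, preserves the unimodular Seifert form, and commutes with every element of $G_\Z(f)$. By \cite{AC1} we have $\tr h=(-1)^{n+1}$. Since $\tr h^2\equiv(\tr h)^2$ modulo two,
\begin{equation}\label{eq:odd}
\tr h^2\ \text{ is odd for every singularity.}
\end{equation}

Let $\mathcal P$ be the space of polynomials of degree at most~$k$ without constant and linear terms, and let $\mathcal C\subset\mathcal P$ consist of those with Milnor number~$\mu$ at the origin. The Milnor lattices form a local system on~$\mathcal C$, defined as follows. Let $B_\varepsilon$ be a Milnor ball for $f\in\mathcal C$, and let $f'\in\mathcal C$ be close to~$f$. Then the origin is the only critical point of $f'$ in $B_\varepsilon$, and for small $t>0$ the inclusion of a Milnor fibre of $f'$ into $f'^{-1}(t)\cap B_\varepsilon$ is a homotopy equivalence \cite{LR}. Transporting the latter manifold to the Milnor fibre of~$f$ gives the \textsl{canonical isomorphism} $\Ml(f')\cong\Ml(f)$, see \cite[Thm.\,2.2]{He}.

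If $k\geqslant\mu+1$ and $f$ is replaced by its $k$-jet, then $\Gs(f)$ is the image of $\pi_1(\mathcal C,f)$ in $G_\Z(f)$, by \cite[Lem.\,3.5]{He}. Note that $\mathcal C$ may be singular and reducible.

\subsection{Fixed point index over a circle}\label{subsec:index}

Let $U\subset[0,1]\times\R^N$ be open, and let $v:U\to\R^N$ be a map whose zero set is compact and lies over $(0,1)$. The Pontryagin-Thom collapse gives a map $S^{N+1}\to S^N$, whose stable class we denote
\[
\deg v\in\pi_1^s=\Z/2\,.
\]
It depends only on the germ of~$v$ along its zeros, and it is invariant under homotopies whose total zero set is compact and lies over $(0,1)$. It is also unchanged by products with an identity map, by constant linear automorphisms of the target, and by fibrewise diffeomorphisms of $[0,1]\times\R^N$.

Now let $E\to S^1$ be a bundle of compact manifolds, possibly with boundary, and let $g:E\to E$ be a fibrewise map. Dold \cite{Do} defines an index in stable cohomotopy,
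\[
I(g)\in\pi^0(S^1_+)=\Z\oplus(\Z/2)\,\eta\,,
\]
where $\eta$ is the Hopf class. It is invariant under fibrewise homotopies. It is the sum of local contributions from the pieces of any finite decomposition of the fixed set into disjoint compact sets, and these contributions are multiplicative under products. If a piece lies over the interior of an arc, then its contribution lies in $(\Z/2)\eta$. If in addition a neighbourhood of the piece is fibrewise an open set of $[0,1]\times\R^N$, the contribution is $\deg(z-g_\tau(z))\,\eta$. In particular, a path $(g_\tau)_{\tau\in[0,1]}$ of self-maps of a compact manifold such that $g_0,g_1$ have no fixed points has an index
\[
I(g_\bullet)\in\Z/2\,.
\]

Let $\mathcal S$ be the stable symmetric monoidal $\infty$-category of local systems of spectra on~$S^1$. An object is a spectrum with an automorphism, and the unit $\mathbf 1$ has endomorphism ring $\pi^0(S^1_+)$. We will use two theorems about traces in~$\mathcal S$. The fibrewise Lefschetz-Hopf theorem \cite{DP,CJ} says that $I(g)$ is the trace of~$g$ on the fibrewise suspension spectrum $\Sigma^\infty_+E$. The additivity theorem \cite{GPS} says that for an endomorphism of a cofibre sequence of dualisable objects, the middle trace is the sum of the outer ones.

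\section{The sign character}\label{sec:chi}

This section is about triples $(H,h,u)$, where $H$ is a free abelian group of finite rank and $h,u$ are commuting automorphisms. We attach an element of $\Z/2$ to each triple and then compute it for Milnor lattices.

\subsection[Definition and properties]{Definition and properties of $\boldsymbol\chi$}

Let $M(H,u)\in\mathcal S$ be a local system whose fibre is a sum of sphere spectra with homology~$H$ and whose monodromy induces~$u$. For two such objects the Wang sequence of the mapping spectrum gives an exact sequence
\begin{equation}\label{eq:wang}
\Hom(H,H')\otimes\Z/2\longrightarrow[M(H,u),M(H',u')]\longrightarrow\{\alpha\in\Hom(H,H')\,|\,\alpha u=u'\alpha\}\longrightarrow0\,.
\end{equation}
Hence $M(H,u)$ is unique up to equivalence, and $h$ lifts to an endomorphism $\widetilde h$ of it.

\begin{lemma}\label{lem:lift}
The trace of $\widetilde h^2$ does not depend on the lift.
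\end{lemma}

\begin{proof}
By \eqref{eq:wang} any other lift is $\widetilde h+\xi$, where $2\xi=0$ and $\xi$ is null over every arc. As $S^1$ is the union of two open arcs, $\xi^2=0$. Cyclicity of the trace gives $\tr(\widetilde h+\xi)^2=\tr\widetilde h^2+2\tr(\widetilde h\xi)=\tr\widetilde h^2$.
\end{proof}

\begin{definition}
The element $\chi(H,h,u)\in\Z/2$ is defined by
\[
\tr\widetilde h^2=\tr h^2+\chi(H,h,u)\,\eta\,.
\]
For a singularity~$f$ and $u\in G_\Z(f)$ we write $\chi(u)=\chi(\Ml(f),h,u)$.
\end{definition}

\begin{proposition}\label{prop:chi}
\begin{enumerate}
\item[(i)] Let $E\to S^1$ be a bundle of compact manifolds which are homotopy equivalent to a wedge of $n$-spheres, with reduced homology~$H$ and monodromy~$u$. If a fibrewise map~$g$ induces~$h$, then $\chi(H,h,u)$ is the coefficient of~$\eta$ in $I(g^2)$.
\item[(ii)] $\chi(H,h,-)$ is a homomorphism on the centraliser of~$h$.
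\item[(iii)] $\chi(H\otimes H',h\otimes h',u\otimes\id)=\tr(h'^2)\,\chi(H,h,u)$.
\item[(iv)] $\chi(H,h,-\id)=\tr h^2$ modulo two.
\item[(v)] $\chi$ is additive on short exact sequences of triples.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The fibre of $\Sigma^\infty_+E\to\mathbf 1$ is $\Sigma^nM(H,u)$, and $g$ induces a lift of~$h$ on it. So $I(g^2)=1+(-1)^n\tr\widetilde h^2$.

(ii) Given $u_1,u_2$, form the local system on $S^1\vee S^1$ with these monodromies. A lift of~$h$ over the base point extends over both circles. The trace of its square lies in $\Z\oplus\Hom(\pi_1(S^1\vee S^1),\Z/2)$, and traces commute with pullback along loops.

(iii) Traces are multiplicative, and the trace of a constant endomorphism of a constant local system is an integer.

(iv) By (iii) it suffices to show $\chi(\Z,\id,-\id)=1$. Let $\ell\subset S^1\times\R^2$ be the M\"obius line bundle, and let $E$ be its fibrewise one-point compactification. By (i) we must compute $I(\id_E)$. The identity is homotopic to multiplication by~$2$, which fixes the sections at zero and at infinity. The second is attracting and contributes~$1$. The first contributes the family of linear maps $\id-2p_\ell$ of $\R^2$, where $p_\ell$ is the orthogonal projection to~$\ell$. These reflections run once through the nontrivial component of $\mathrm O(2)$. Since $J:\pi_1(\mathrm O)\to\pi_1^s$ is an isomorphism, the contribution is $-1+\eta$.

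(v) Let $0\to H'\to H\to H''\to0$ be the sequence. A lift of the inclusion gives a cofibre sequence $M'\to M\to M''$ of the corresponding local systems. For any lift $\widetilde h$, the composite $M'\to M\xrightarrow{\widetilde h}M\to M''$ is zero on homology, so by \eqref{eq:wang} it comes from $\Hom(H',H'')\otimes\Z/2$. As $\End(H)\to\Hom(H',H'')$ is onto, we can change $\widetilde h$ to make the composite null. Then $\widetilde h$, and hence its square, extends to an endomorphism of the cofibre sequence, and traces add.
\end{proof}

By (ii), (iv) and \eqref{eq:odd}, every singularity satisfies
\begin{equation}\label{eq:split}
\chi(-\id)=1\,,\qquad G_\Z(f)=\ker\chi\times\{\pm\id\}\,.
\end{equation}

\subsection{A formula in terms of determinants}

The following result makes $\chi$ computable. It is not needed for the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:formula}
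For every singularity~$f$ and every $u\in G_\Z(f)$, the function $D_u$ has a unique factorisation as in \eqref{eq:formula}, and $\chi(u)=e_1+c_2$.
\end{proposition}

\begin{proof}
The function $D_u$ is Galois equivariant, $D_u(\zeta)$ is a unit of $\Z[\zeta]$, and almost all values are~$1$. The Seifert form pairs the generalised eigenspaces of $\zeta$ and $\bar\zeta$ perfectly, so $D_u(\zeta)D_u(\bar\zeta)=1$. By Kronecker's theorem $D_u(\zeta)$ is a root of unity. If $\zeta$ has order~$N$, the roots of unity in $\Q(\zeta)$ are uniquely of the form $\zeta^c$ for even~$N$, and $(-1)^e\zeta^c$ for odd~$N$. Descending induction on~$N$ now gives existence and uniqueness of the factorisation.

Next consider any triple with quasi-unipotent~$h$. By repeatedly taking kernels of $\Phi_d(h)$, for cyclotomic polynomials $\Phi_d$, we get a filtration by subtriples whose graded pieces are torsion-free, hence projective, modules over rings $\Z[\zeta_d]$. Adding a complement on which $u$ acts as the identity makes such a piece free. By Proposition~\ref{prop:chi}(ii),(v), $\chi$ defines homomorphisms $\mathrm{GL}_r(\Z[\zeta_d])\to\Z/2$ which are compatible with stabilisation. They factor through the determinant, because $K_1(\Z[\zeta_d])=\Z[\zeta_d]^\times$ by \cite{BMS}. Therefore $\chi(H,h,u)=\bar\chi(D_u)$ for a single homomorphism $\bar\chi:\bigoplus_d\Z[\zeta_d]^\times\to\Z/2$.

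To evaluate $\bar\chi$, let $h$ cyclically permute a basis of $H=\Z^N$. Then $D_{-\id}=a_N$ and $D_h=b_N$. By Proposition~\ref{prop:chi}(iv) we have $\bar\chi(a_1)=1$, and $\bar\chi(a_N)=0$ for $N\geqslant2$. Since $b_2=a_1a_2$, we get $\bar\chi(b_2)=1$. Finally, $M(H,h)$ is the suspension spectrum of the connected $N$-fold cover of~$S^1$, and $h$ lifts to a deck transformation. For $N\geqslant3$ its square has no fixed points, so $\bar\chi(b_N)=0$.
\end{proof}

\section{Fixed points of symplectic isotopies}\label{sec:symp}

In this section we show that certain paths of symplectomorphisms have index zero. We first treat $\R^{2m}$, where fixed points are critical points of a function, and then reduce the case of Liouville domains to it.

\subsection{Hamiltonian diffeomorphisms of Euclidean space}

Let $\Phi$ be a compactly supported Hamiltonian diffeomorphism of $\R^{2m}$, and let $\lambda$ be a primitive of the symplectic form. There is a unique compactly supported function $S_\Phi$ with $\Phi^*\lambda-\lambda=dS_\Phi$. Its value at a fixed point is the \textsl{action} of that point, and does not depend on~$\lambda$. We have $S_{\Phi\Psi}=S_\Phi\circ\Psi+S_\Psi$. If $\Psi$ is generated by a Hamiltonian, then $S_\Psi$ vanishes outside the support of that Hamiltonian.

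The set of actions of~$\Phi$ is compact and contains~$0$. It has measure zero by Sard's theorem, since it is the set of critical values of the function~$A$ in the following proof.

\begin{lemma}\label{lem:window}
Let $(\Phi_\tau)_{\tau\in[0,1]}$ be a smooth path of Hamiltonian diffeomorphisms of $\R^{2m}$ supported in a fixed compact set, and let $[c_-,c_+]$ be an interval not containing~$0$. Suppose that $c_\pm$ is not an action of any $\Phi_\tau$, and that $\Phi_0,\Phi_1$ have no action in $[c_-,c_+]$. Then the fixed points with action in $(c_-,c_+)$ have total index $0\in\Z/2$.
\end{lemma}

\begin{proof}
We first pass to a gradient. Use coordinates $z=(x,y)$ with $\lambda=y\,dx$. Write $\Phi_\tau=\Phi^{(k)}\circ\cdots\circ\Phi^{(1)}$, with compactly supported factors that are $C^1$-close to the identity and depend smoothly on~$\tau$. There are compactly supported, $C^2$-small functions $S_i$ such that $\Phi^{(i)}(x,y)=(X,Y)$ if and only if
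\[
X-x=-\partial_yS_i(X,y)\,,\qquad Y-y=\partial_XS_i(X,y)\,.
\]
Then $S_{\Phi^{(i)}}=S_i(X,y)+\langle y,X-x\rangle$. Following \cite{Ch}, we set
\[
A_\tau(z_1,\ldots,z_k)=\sum_{i\in\Z/k}\big(\langle y_i,x_{i+1}-x_i\rangle+S_i(x_{i+1},y_i)\big)\,.
\]
As a function of $z_{i+1}$, the vector $(\partial_{y_i}A,-\partial_{x_{i+1}}A)$ vanishes at $\Phi^{(i)}(z_i)$ and has derivative close to the identity. Hence it equals $P_i\cdot(z_{i+1}-\Phi^{(i)}(z_i))$, for a matrix function $P_i$ close to the identity. So critical points of $A_\tau$ correspond to fixed points of $\Phi_\tau$, and critical values are actions.

Deform each $P_i$ linearly to the identity, and take $z_1$ and $w_i=z_{i+1}-\Phi^{(i)}(z_i)$, $i<k$, as coordinates. Up to a constant linear automorphism, $\nabla A$ has become $(w,z_1-\Phi^{(k)}(z_k(z_1,w)))$. Scaling $w$ to zero in the last entry deforms this to $(w,z_1-\Phi_\tau(z_1))$. None of these deformations changes the zero set. The index in question is therefore $\deg\nabla A$ on
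\[
U=\{(\tau,z)\,|\,c_-<A_\tau(z)<c_+\}\,.
\]

Next we control $A$ at infinity. If $|\nabla A|\leqslant1$, all differences $z_{i+1}-z_i$ are bounded by a constant. Near such a point outside a large ball, $A$ therefore equals its quadratic part, so that $|A|\leqslant\mathrm{const}\cdot|\nabla A|^2$. It follows that on the preimage of a small neighbourhood of $[c_-,c_+]$, the norm $|\nabla A|$ is bounded away from zero outside a compact set.

Put $X_\tau=\{A_\tau\leqslant c_+\}$ and $Y_\tau=\{A_\tau\leqslant c_-\}$, and let $\psi^t_\tau$ be the flow of $-\nabla A_\tau/(1+|\nabla A_\tau|^2)^{1/2}$. This flow has bounded speed, so for large~$T$ the set
\[
\Omega=\{(\tau,z)\,|\,z\in X_\tau,\ A_\tau(\psi_\tau^Tz)\geqslant c_-\}
\]
is compact. We may also assume $\psi^T_\tau(X_\tau)\subset Y_\tau$ for $\tau=0,1$. Since $c_\pm$ are regular values, $\Omega$ is disjoint from the sets $Y_\tau$, and $\psi^T_\tau$ maps $X_\tau$ into its interior. For $t>0$ the fixed points of $\psi^t_\tau$ are exactly the critical points of $A_\tau$. Thus $(z-\psi_\tau^tz)/t$ is a homotopy which shows that $\deg\nabla A$ is the fixed point index of $\psi^T_\tau$ on~$U$.

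Cut off the bounded vector field $-(\partial_\tau A)\nabla A/|\nabla A|^2$ near the levels $c_\pm$ and integrate it. This gives diffeomorphisms $\Xi_\tau$ taking $(X_0,Y_0)$ to $(X_\tau,Y_\tau)$. Consider the homotopy
\[
\Xi_\tau\circ\psi_0^{rT}\circ\Xi_\tau^{-1}\circ\psi^T_\tau\,,\qquad r\in[0,1]\,.
\]
Its fixed points in~$U$ are the same as its fixed points in~$\Omega$, so they form a compact set. If $\tau\in\{0,1\}$ or $r=1$, the map sends $X_\tau$ into $Y_\tau$ and has no fixed point in~$U$. Hence the index is zero.
\end{proof}

\subsection{Liouville domains}

A \textsl{Liouville domain} is a compact manifold~$F$ with a 1-form $\lambda_F$ such that $d\lambda_F$ is symplectic and the dual vector field points outwards along $\partial F$. The backward flow of this field gives embeddings $Z_s:F\to F$, $0<s\leqslant1$, with $Z_s^*\lambda_F=s\lambda_F$. The collar coordinate~$\rho$ takes the value~$s$ on $Z_s(\partial F)$. We write $r^K_a$ for the time~$a$ flow of a Hamiltonian~$K$. The flow $r^\rho_a$ preserves $\lambda_F$ and~$\rho$, and it commutes with $Z_s$.

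\begin{definition}
A symplectic isotopy of~$F$ is \textsl{strict} if it is constant on a neighbourhood of $\partial F$. A symplectomorphism~$G$ of~$F$ is \textsl{ambient} if there are a closed disc $\mathbb D\subset\C$ centred at~$0$ and a codimension zero symplectic embedding $\iota:F\times\mathbb D\to\R^{2m}$ such that $\iota\circ(G\times\id)$ is isotopic to~$\iota$ through symplectic embeddings.
\end{definition}

Powers of an ambient map are ambient, and so is every map joined to it by a path of symplectomorphisms of~$F$.

\begin{proposition}\label{prop:rigid}
Let $F$ be a simply connected Liouville domain with connected boundary. Let $(G_\tau)_{\tau\in[0,1]}$ be a strict isotopy of ambient symplectomorphisms which equal $r^\rho_a$ near $\partial F$. If $G_0$ and $G_1$ have no fixed points, then $I(G_\bullet)=0$.
\end{proposition}

\begin{proof}
We will shrink the isotopy and insert it into a Hamiltonian diffeomorphism of $\R^{2m}$, so that its fixed points are singled out by their action.

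\textsl{Shrinking.} Let $G^s_\tau$ be equal to $Z_sG_\tau Z_s^{-1}$ on $Z_s(F)$, and to $r_a^\rho$ on the rest of~$F$. The path $G^s_\bullet$ has the same index as $G_\bullet$. Since $H^1(F,\partial F;\R)=0$, strict isotopies are generated by Hamiltonians that vanish near $\partial F$. Conjugation by $Z_s$ replaces a Hamiltonian~$Q$ by $s\,Q\circ Z_s^{-1}$.

For $\sigma<\sigma_0<1$, join $G_0^{\sigma_0}$ to $G^\sigma_\tau$ by first decreasing~$s$ from $\sigma_0$ to~$\sigma$, and then increasing the lower index from $0$ to~$\tau$. In the parameter $\log s$ the first part is generated by $s\,Q_0\circ Z_s^{-1}$, for one fixed function~$Q_0$. The Hamiltonian of the second part is $O(\sigma)$. Hence $(G_0^{\sigma_0})^{-1}G^\sigma_\tau$ is the time one map of a Hamiltonian $Q_t$, depending smoothly on~$\tau$ and supported in $Z_{\sigma_0}(F)$, with
\begin{equation}\label{eq:hofer}
\int_0^1\max|Q_t|\,dt\leqslant C\sigma_0\,.
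\end{equation}
The constant~$C$ does not depend on $\sigma_0,\sigma,\tau$.

\textsl{Insertion.} Identify $F\times\mathbb D$ with its image under an embedding~$\iota$ for $G_0$. Choose a function $\beta(|w|^2)$ on $\mathbb D$ which is~$1$ near the origin and is supported in $\frac12\mathbb D$. Let $\Psi_\tau$ be the time one map of $\beta(|w|^2)Q_t$. It preserves $|w|$, and by \eqref{eq:hofer} it changes $\arg w$ by at most $2C\sigma_0\max|\beta'|$. We fix $\sigma_0$ so that this is less than~$\pi$.

The embedding $G_0^{\sigma_0}\times(-\id)$ of $F\times\mathbb D$ is symplectically isotopic to the inclusion. As $F\times\mathbb D$ is simply connected, the isotopy is generated by Hamiltonians, and we extend these with compact support. This gives a Hamiltonian diffeomorphism~$\Phi$ of $\R^{2m}$ which restricts to $G_0^{\sigma_0}\times(-\id)$. It has no fixed points in $F\times\mathbb D$.

By our choice of $\sigma_0$, every fixed point of $\Phi\Psi_\tau$ in $F\times\mathbb D$ has $w=0$. Near $F\times\{0\}$ we have $\Phi\Psi_\tau=G^\sigma_\tau\times(-\id)$. So these \textsl{inner} fixed points have total index $I(G_\bullet)$. The other fixed points are those of~$\Phi$, with unchanged actions.

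\textsl{Actions.} Write $G_\tau^*\lambda_F-\lambda_F=dS_\tau$ with $S_\tau=0$ near $\partial F$, and $\lambda|_{F\times\{0\}}=\lambda_F+dk$. On $F\times\{0\}$ we then have
\[
S_{\Phi\Psi_\tau}=c+\sigma\,S_\tau\circ Z_\sigma^{-1}+k\circ G^\sigma_\tau-k\,,
\]
where the second term is extended by zero. Evaluating near $\partial F$ shows that the constant~$c$ is independent of $\sigma$ and~$\tau$. So the inner fixed points have action $c+O(\sigma)$.

It remains to move~$c$ away from the actions of~$\Phi$. Take a function supported in the interior of $F\times\mathbb D$ which equals~$1$ near $Z_{\sigma_0}(F)\times\frac12\mathbb D$, and let $\Psi'$ be its Hamiltonian flow at a small time. On $Z_{\sigma_0}(F)\times\frac12\mathbb D$ the map $\Psi'$ is the identity, and $S_{\Psi'}$ is a constant~$b$ which can be given any sufficiently small value. Off this set we have $\Phi\Psi_\tau\Psi'=\Phi\Psi'$, which for small~$b$ has no fixed point in $F\times\mathbb D$. Thus $\Phi\Psi_\tau\Psi'$ has the same fixed points and local indices as $\Phi\Psi_\tau$, and only the inner actions are shifted, by~$b$.

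Choose $b$ so that $c+b$ is not an action of~$\Phi$. Choose a closed interval around $c+b$ containing no action of~$\Phi$, and in particular not~$0$. Finally choose $\sigma$ so small that all inner actions lie in the interior of this interval. Lemma~\ref{lem:window} applied to $\Phi\Psi_\tau\Psi'$ gives $I(G_\bullet)=0$.
\end{proof}

\section{Milnor fibrations}\label{sec:milnor}

We now return to singularities. After setting up the symplectic monodromy, we remove its points of period two and prove the main theorem. For a real function~$\psi$ on an open set of $\C^{n+1}$ we put $\lambda_\psi=\frac12\operatorname{Im}\partial\psi$, so that $d\lambda_\psi=\frac{\I}{2}\partial\bar\partial\psi$. We write $\lambda=\lambda_{|x|^2}$. On a K\"ahler manifold the Hamiltonian vector field of~$K$ is taken to be $\I\nabla K$.

\subsection{Symplectic monodromy}

We recall the usual way of making a symplectic connection trivial near the boundary, cf.~\cite{Se,FP}. Let $p$ be a smooth map from a manifold to a vector space, and let $\Theta$ be a 1-form on its source. Wherever $p$ is a submersion and $d\Theta$ is nondegenerate on the fibres, the $d\Theta$-orthogonal complements of the fibres form a connection. By Cartan's formula, its parallel transport preserves the restriction of~$\Theta$ to the fibres up to exact forms.

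Let $W$ be a compact domain in $p^{-1}(0)$ along which these conditions hold. Radial parallel transport gives an embedding $e$ of $W\times T$, for a small ball~$T$ around~$0$. We have
\[
e^*\Theta=\Theta|_W+dk+\alpha\,,
\]
where $k$ is the integral of~$\Theta$ along the transport paths and $\alpha$ vanishes on the fibres. For a function $\beta:W\to[0,1]$ we call
\begin{equation}\label{eq:flatten}
\Theta-d(\beta k)-\beta\alpha
\end{equation}
the \textsl{flattening} of~$\Theta$. It induces the same symplectic forms on the fibres. Where $\beta=1$ it equals $\Theta|_W$, so that its connection is trivial there.

Let $f\in\mathcal C$, let $B_{2\varepsilon}$ be a Milnor ball, and put $V=f^{-1}(0)$. We apply the above to
\[
p:\C^{n+1}\times\mathcal P\longrightarrow\mathcal P\times\C\,,\qquad(x,f')\longmapsto(f',f'(x))\,,
\]
with origin $(f,0)$ and $\Theta=\lambda$. We take $W=V\cap\{\varepsilon/2\leqslant|x|\leqslant\varepsilon\}$, with $\beta=0$ near the inner boundary of~$W$ and $\beta=1$ near the outer one. Call the flattened form $\Theta_f$. For $(f',t)$ close to $(f,0)$, let $F_{f',t}$ be the compact part of $f'^{-1}(t)$ bounded by the transport of $V\cap\partial B_\varepsilon$. Away from the discriminant these manifolds form a bundle, whose connection is trivial near the boundary.

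For small $\delta>0$, the fibre $F=F_{f,\delta}$ with the restriction of $\Theta_f$ is a Liouville domain. Transport around $\{f\}\times\{|t|=\delta\}$ is a symplectomorphism~$\phi$ of~$F$ which is the identity near $\partial F$ and induces~$h$. We call $(F,\phi)$ a \textsl{model} of~$f$ with radii $\varepsilon,\delta$. Homotopic loops give strictly isotopic maps. In particular, radial transport identifies the models for different~$\delta$ up to strict isotopy.

\begin{lemma}\label{lem:models}
Let $(F,\phi)$ be a model of~$f$.
\begin{enumerate}
\item[(i)] $\phi$ is ambient.
\item[(ii)] There is a neighbourhood~$U$ of~$f$ in~$\mathcal C$ with the following property. Let $(F',\phi')$ be a model of $f'\in U$, with radii $\varepsilon'$ and then $\delta'$ sufficiently small. Then $F'$ embeds symplectically into the interior of~$F$, inducing the canonical isomorphism $\Ml(f')\cong\Ml(f)$, and $\phi$ is strictly isotopic to the extension of $\phi'$ by the identity.
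\end{enumerate}
\end{lemma}

\begin{proof}
(i) Parallel transport is a path of symplectic embeddings $F\to\C^{n+1}$ from the inclusion to~$\phi$. The differential $df$ trivialises the normal bundles, in the same way at both ends. By the symplectic neighbourhood theorem with parameters \cite{MS}, the path thickens to a path of symplectic embeddings $\iota_\tau$ of $F\times\mathbb D$ for a small disc~$\mathbb D$. The embeddings $\iota_1$ and $\iota_0\circ(\phi\times\id)$ agree to first order along $F\times\{0\}$. By Moser's argument they are symplectically isotopic after shrinking~$\mathbb D$.

(ii) Choose a ball around~$f$ in~$\mathcal P$ whose product with $\{|t|=\delta\}$ misses the discriminant. Take it so small that Section~\ref{subsec:lattices} applies to its intersection~$U$ with~$\mathcal C$. For $f'\in U$ the fibres $F_{f',t}$ are then smooth for $0<|t|\leqslant\delta$. Take $\varepsilon'<\varepsilon/4$, so that $F'\subset F_{f',\delta'}$. Transport along the segments from $(f',\delta')$ to $(f',\delta)$ to $(f,\delta)$ identifies $F_{f',\delta'}$ with~$F$. This gives the embedding, and it shows that $\phi$ is strictly isotopic to the monodromy of $\Theta_f$ around $\{f'\}\times\{|t|=\delta'\}$.

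Now restrict $\Theta_f$ to the family over $\{f'\}\times\C$, and flatten it once more along $F_{f',0}\cap\{|x|\geqslant\varepsilon'/2\}$. As cutoff we use the one defining $(F',\phi')$, extended by~$1$. The resulting form $\Theta'$ is defined for small~$|t|$. Since $\Theta_f=\lambda$ on $B_{\varepsilon/4}$, the monodromy of $\Theta'$ is $\phi'$ on $F'$ and the identity elsewhere. The forms $\Theta_f$ and $\Theta'$ agree near the outer boundary and induce the same symplectic forms on the fibres. Linear interpolation between them gives a strict isotopy.
\end{proof}

\subsection{Removing points of period two}

A \textsl{boundary function} on~$F$ is a smooth function~$K$ which is constant on $\partial F$ and has positive outward derivative there. Its flow preserves~$F$. By linear interpolation, the strict isotopy class of $r^K_a$ depends only on~$a$ and on the germ of $dK$ along $\partial F$.

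\begin{proposition}\label{prop:free}
Let $(F,\phi)$ be a model of~$f$, where $n\geqslant1$ and $\mult f\geqslant3$. There is a boundary function~$K$ such that, for all sufficiently small $a>0$, the map $\phi\circ r^K_a$ is strictly isotopic to a symplectomorphism whose square has no fixed points.
\end{proposition}

\begin{proof}
We choose a metric in which the components of a resolution are asymptotically orthogonal. A closed orbit near the exceptional divisor will then wind positively around each nearby exceptional component, which forces $f$ to wind at least three times.

\textsl{The metric.} Let $Y\to B_{2\varepsilon}$ be a log resolution of~$f$, obtained by blowing up the origin and then smooth centres above it. The divisor of~$f$ on~$Y$ is $\sum_{i\geqslant0}N_iE_i$. Here $E_0$ is the strict transform, $N_0=1$, and $N_i\geqslant3$ for $i\geqslant1$. Put $E=\bigcup_{i\geqslant1}E_i$.

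The standard construction of K\"ahler forms on blow-ups gives a function $\psi_0$ on the punctured ball, equal to $|x|^2$ outside $B_{\varepsilon/4}$, such that $\I\partial\bar\partial\psi_0$ extends to a K\"ahler form on~$Y$. Let $s_i$ be the canonical section of $\mathcal O(E_i)$. Choose Hermitian metrics such that outside $B_{\varepsilon/4}$ we have $\|s_0\|=|f|$, and $\|s_i\|=1$ for $i\geqslant1$. For small constants $\gamma,\gamma'>0$ set
\[
q_i=\|s_i\|^{1/2}\,,\qquad\psi=\psi_0+\gamma\sum_{i\geqslant0}q_i\,,\qquad K=|x|^2+\gamma'\sum_{i\geqslant1}q_i\,.
\]
The forms $\partial\bar\partial\log q_i$ extend smoothly to~$Y$. So for small~$\gamma$ we have, off the zero set of~$f$,
\begin{equation}\label{eq:metric}
\I\partial\bar\partial\psi=\omega'+\gamma\sum_iq_i\,\I\,\partial\log q_i\wedge\bar\partial\log q_i\,,
\end{equation}
with a continuous positive form $\omega'$ on~$Y$.

Over the circle $|t|=\delta$ we replace $\Theta_f$ by $\Theta_f+\lambda_\psi-\lambda$. Outside $B_{\varepsilon/4}$ this only adds a constant multiple of $d\arg t$. The linear interpolation is symplectic on the fibres, since convex combinations of K\"ahler forms are K\"ahler. By Moser's theorem the new fibre and monodromy are identified with $(F,\phi)$ up to strict isotopy, by a map which is the identity near the boundary. So we may work with the new form.

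For small $\gamma'$ the function~$K$ has no critical points on $(V\cap B_\varepsilon)\setminus\{0\}$. To see this, consider a point of $E_0\cap E_i$ with $i\geqslant1$, and coordinates adapted to the divisor in which $E_i=\{z_i=0\}$. The radial field of $z_i$ is tangent to~$E_0$. Near the point and off~$E$, it has positive derivative on $|x|^2$, which is a product of positive powers of the exceptional $|z_l|$ and a positive smooth function. Its derivative on $\sum_{l\geqslant1}q_l$ is $q_i/2+O(|z_i|)$, which is also positive. This deals with a neighbourhood of~$E$ that is independent of~$\gamma'$. On the remaining compact set $|x|^2$ has no critical points, and we take $\gamma'$ small.

\textsl{Estimates.} Let $p\in Y$ be a zero of~$f$, and let $J=\{i\,|\,p\in E_i\}$. Choose coordinates centred at~$p$ with $E_i=\{z_i=0\}$ for $i\in J$. After multiplying $z_i$ by a unit, we may assume that $\log(\|s_i\|/|z_i|)$ has vanishing differential at~$p$. We use the coframe $\vartheta_i=dz_i/z_i$ for $i\in J$, and $\vartheta_j=dz_j$ for the other coordinates. In this step $o(1)$ refers to the limit at~$p$.

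Write $\partial\bar\partial\psi=\sum G_{kl}\,\vartheta_k\wedge\bar\vartheta_l$. For $i\in J$, the coefficient of $\vartheta_i$ in any continuous form on~$Y$ is $O(|z_i|)=o(q_i)$. Moreover $\partial\log q_i-\frac14\vartheta_i$ is smooth and vanishes at~$p$. Hence \eqref{eq:metric} gives
\[
G=R\,(M+o(1))\,.
\]
Here $R$ is diagonal, with entries $q_i$ for $i\in J$ and $1$ otherwise. The matrix~$M$ is constant and block diagonal, with block $\frac{\gamma}{16}\id$ for the indices in~$J$ and a positive definite block for the others. If a real function has $(1,0)$-differential $\sum v_k\vartheta_k$, then the components of its gradient are the complex conjugates of the entries of
\begin{equation}\label{eq:grad}
2\,(M^{-1}+o(1))\,R^{-1}v\,.
\end{equation}

Apply this first to $\log|f|^2$, for which $v_i=N_i+O(|z_i|)$ if $i\in J$, while the other entries are bounded. Let $\nu$ be the multiple of its gradient with $d\log f(\nu)=1$. We obtain
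\begin{equation}\label{eq:nu}
\vartheta_i(\nu)=\frac{N_i/q_i}{\sum_{l\in J}N_l^2/q_l}+o(1)\quad(i\in J)\,,\qquad\vartheta_j(\nu)=o(1)\quad(j\notin J)\,.
\end{equation}
This holds at every zero of~$f$. By compactness, $\nu$ therefore tends to zero in $TY$, uniformly on $\{|f|=\delta\}$ as $\delta\to0$. In particular $d\log z(\nu)\to0$ for every local unit~$z$. Consequently, on compact subsets of any one of the above charts, the distance of $\vartheta_i(\nu)$ from the real interval $[0,1]$ tends to zero uniformly as $\delta\to0$, for all $i\in J$.

Next apply \eqref{eq:grad} to~$K$ at a point $p\in E$. Now $R^{-1}v$ is bounded, and $v_i/q_i\to\gamma'/4$ for $i\in J\setminus\{0\}$. So there are a polydisc $U_p$ around~$p$ and a constant $c_p>0$ such that on $U_p$
\begin{equation}\label{eq:K}
\text{all }\vartheta_k(\nabla K)\text{ are bounded}\,,\qquad\operatorname{Re}\vartheta_i(\nabla K)\geqslant c_p\quad(i\in J\setminus\{0\})\,.
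\end{equation}
We take the $U_p$ above $B_{\varepsilon/4}$, and cover~$E$ by finitely many smaller polydiscs $U_p'\Subset U_p$.

\textsl{The perturbation.} In the trivialisation over~$W$, replace $K$ by $(1-\beta)K+\beta\,K|_W$. This does not change $K$ on~$V$. It makes $K$ a boundary function on each fibre, independent of~$t$ near the boundary. On the total space over $|t|=\delta$, let $\xi$ be the horizontal lift of the unit angular vector field, and let $X$ be the fibrewise Hamiltonian vector field of~$K$.

The time $2\pi$ map~$g$ of $\xi+aX$ is the composite of the monodromy with the flow of a time-dependent Hamiltonian which equals $aK$ near the boundary. So $g$ is strictly isotopic to $\phi\circ r^K_{2\pi a}$. Since we are free to decrease~$\delta$, it remains to prove the following: for small $a>0$, and then small~$\delta$, the field $\xi+aX$ has no closed orbit of period $4\pi$.

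As $\delta\to0$ we have $\xi\to0$ uniformly in $TY$. Indeed, $\xi=\I\nu$ above $B_{\varepsilon/4}$, and elsewhere the connection extends smoothly across $t=0$. Near compact subsets of $V\setminus\{0\}$, the function $q_0$ restricts on each fibre to $\delta^{1/2}$ times a fixed smooth function. So there $X$ converges to the Hamiltonian vector field of $K|_V$ for the potential $\psi-\gamma q_0$, and this field has no zeros. On $U_p$ the field~$X$ is the orthogonal projection of $\I\nabla K$ to the fibres, so
\begin{equation}\label{eq:field}
\xi+aX=\I\,\big((1-ab)\,\nu+a\nabla K\big)\,,\qquad b=d\log f(\nabla K)\,,
\end{equation}
and $b$ is bounded by \eqref{eq:K}. In a fixed metric on~$Y$, the field $\xi+aX$ thus has length $O(a)+o(1)$, where $o(1)$ now refers to $\delta\to0$.

Consider first closed orbits of period $4\pi$ which avoid all the $U'_p$. If these existed for arbitrarily small~$\delta$, a subsequence would converge to a closed orbit of period $4\pi a$ of a smooth vector field without zeros, inside a fixed compact subset of $V\setminus\{0\}$. This is impossible for small~$a$.

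Now consider a closed orbit of period $4\pi$ which meets some $U_p'$. For small $a$ and~$\delta$ it stays in a fixed compact subset of $U_p$. Let $m_i\in\Z$ be the winding number of $z_i$ along it, for $i\in J$. If $a$ is small then $\operatorname{Re}(1-ab)>0$. So by \eqref{eq:nu} and \eqref{eq:field}, the angular velocity of $z_i$ is at least $a\operatorname{Re}\vartheta_i(\nabla K)-o(1)$. For $i\neq0$ this is positive by \eqref{eq:K}, hence $m_i\geqslant1$. For $i=0$ it is at least $-O(a)-o(1)$, hence $m_0>-1$ and so $m_0\geqslant0$. On $U_p$ the function~$f$ is a unit times $\prod_{i\in J}z_i^{N_i}$, and it winds twice along the orbit. As $J$ contains an index $i\geqslant1$, we arrive at the contradiction
\[
2=\sum_{i\in J}N_im_i\geqslant3\,.\qedhere
\]
\end{proof}

\subsection{Vanishing of the character}

We can now assemble the pieces.

\begin{theorem}\label{thm:main}
Let $u$ be the monodromy of a loop in~$\mathcal C$ all of whose members have multiplicity at least three. Then $\chi(u)=0$.
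\end{theorem}

\begin{proof}
We may assume $n\geqslant3$. Otherwise add $y_1^3+y_2^3+y_3^3$ to every member of the loop. By the Sebastiani-Thom theorem \cite{ST} this replaces $(H,h,u)$ by $(H\otimes H',h\otimes h',u\otimes\id)$, where $(H',h')$ belongs to the added singularity. By Proposition~\ref{prop:chi}(iii) and \eqref{eq:odd} the value of~$\chi$ is unchanged. Now all Milnor fibres have dimension at least six, and they and their boundaries are simply connected.

Cut the loop into finitely many arcs, indexed cyclically by~$i$, such that the $i$-th arc lies in the neighbourhood of Lemma~\ref{lem:models}(ii) for a model $(F_i,\phi_i)$. At the common endpoint of arcs $i$ and $i+1$, choose a model $(F'_i,\phi'_i)$ with radii small enough for both. We obtain a closed zigzag of symplectic embeddings
\begin{equation}\label{eq:zigzag}
\cdots\longrightarrow F_i\longleftarrow F_i'\longrightarrow F_{i+1}\longleftarrow F'_{i+1}\longrightarrow\cdots
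\end{equation}
They are isomorphisms on homology, and going once around gives~$u$. Let $K_i$ be the boundary function on $F_i'$ from Proposition~\ref{prop:free}.

Let $F$ be either $F_i$ or $F_{i+1}$. The closure~$N$ of $F\setminus F_i'$ is simply connected by van Kampen's theorem, and $H_*(N,\partial F'_i)=0$ by excision. By the $h$-cobordism theorem \cite{Mi2} it is a product, as in \cite{LR}. So $K_i$ extends to a function~$K$ on~$F$ which has no critical points in~$N$ and equals $\rho$ plus a constant near $\partial F$. For small $a>0$ the map $r^K_{2a}$ has no fixed points in~$N$.

Fix one $a>0$ that is small enough for all these extensions and for all applications of Proposition~\ref{prop:free}. Let $g_i$ be a symplectomorphism of $F'_i$, strictly isotopic to $\phi_i'\circ r_a^{K_i}$, whose square has no fixed points. Extend it by $r_a^K$ to a map $g_i^+$ of $F_i$ and to a map $g^-_{i+1}$ of $F_{i+1}$. The squares of these extensions have no fixed points either.

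By Lemma~\ref{lem:models}(ii), each of $g_i^-$ and $g_i^+$ is strictly isotopic to $\phi_i\circ r_a^K$ for some function~$K$ with $dK=d\rho$ near $\partial F_i$. Hence there is a strict isotopy $g_{i,\tau}$ from $g_i^-$ to $g_i^+$. Its members are ambient by Lemma~\ref{lem:models}(i). Proposition~\ref{prop:rigid} applies to their squares and gives
\begin{equation}\label{eq:zero}
I(g_{i,\bullet}^2)=0\,.
\end{equation}

We now build a bundle of compact manifolds over a circle, with a fibrewise map~$g$, using three consecutive intervals for each~$i$.
\begin{itemize}
\item Over the first interval the fibre is $F_i$, and the map runs through $g_{i,\tau}$.
\item Over the second the fibre shrinks from $F_i$ to $F_i'$ through the manifolds $F_i'\cup\{y\in N\,|\,K(y)\leqslant c\}$. These are invariant under $g_i^+$, and the map is the restriction of $g_i^+$.
\item Over the third the fibre grows in the same way from $F'_i$ to $F_{i+1}$, and the map is the restriction of $g^-_{i+1}$.
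\end{itemize}
By \eqref{eq:zigzag} this bundle has monodromy~$u$ on homology, and $g$ induces~$h$. All fixed points of $g^2$ lie over the interiors of the intervals of the first kind. So $I(g^2)=0$ by \eqref{eq:zero}, and $\chi(u)=0$ by Proposition~\ref{prop:chi}(i).
\end{proof}

Together with \eqref{eq:split}, this proves Hertling's conjecture as quoted in the introduction. The multiplicity is constant in every continuous $\mu$-constant family by \cite[Thm.\,1.1]{FP}, so the hypothesis need only be checked at one point:

\begin{corollary}\label{cor:main}
Let $f$ be a singularity.
\begin{enumerate}
\item[(i)] $-\id\in\Gs(f)$ if and only if $\mult f=2$.
\item[(ii)] If $\mult f\geqslant3$, then $\Gs(f)=\Gm(f)\cap\ker\chi$ and $\Gm(f)=\Gs(f)\times\{\pm\id\}$.
\item[(iii)] If $\mult f\geqslant3$, then the double covering $M_\mu^{\mathrm{smar}}(f)\to M_\mu^{\mathrm{mar}}(f)$ from the moduli space of strongly marked singularities to that of marked singularities is trivial.
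\end{enumerate}
\end{corollary}

\begin{proof}
If $\mult f\geqslant3$, then $\Gs(f)\subset\ker\chi$ by Theorem~\ref{thm:main}, and (ii) follows from \eqref{eq:split}. If $\mult f=2$, then $-\id\in\Gs(f)$ by \cite[Thm.\,3.3(b)]{He}. This gives (i). By \cite[Thm.\,4.4]{He}, the map in (iii) is a double covering, and the components of its source and target are labelled by $G_\Z/\Gs$ and $G_\Z/\Gm$. By (ii) there are two components over each component of the target.
\end{proof}

\begin{remark}
The inclusion $\Gs(f)\subset\ker\chi$ is an equality precisely when $\Gm(f)=G_\Z(f)$. This was part (a) of \cite[Conj.\,3.2]{He}. It holds in modality at most one, but fails for certain bimodal series \cite{GH1,GH2}.
\end{remark}

\section{Examples}\label{sec:examples}

We finish by evaluating \eqref{eq:formula}, first in a case where the answer is known and then for families of arbitrarily large modality.

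\subsection[The singularity E8]{The singularity $\boldsymbol{E_8}$}

For $f=x^3+y^5$ the characteristic polynomial of~$h$ is $\Phi_{15}$. An element of $G_\Z(f)$ is determined by the root of unity $D_u(\zeta_{15})$, so $G_\Z(f)=\{\pm h^k\}$. One finds
\[
D_h=b_{15}\,b_5^{-1}\,b_3^{-1}\,,\qquad D_{-\id}=a_{15}\,a_5\,a_3\,a_1\,.
\]
Thus $\ker\chi$ is generated by~$h$. Since $h$ is the monodromy of the loop $\mathrm e^{-\I\theta}f$, we recover the equality $\Gs(f)=\langle h\rangle$ of \cite{He}.

\subsection{Homogeneous singularities}

Let $f$ be homogeneous of degree~$d$, in any number of variables, so that $h^d=\id$. If $d$ is an odd prime, then $D_u=a_1^{e_1}a_d^{e_d}b_d^{c_d}$. If $d=4$, then $D_u=a_1^{e_1}b_2^{c_2}b_4^{c_4}$. With $\zeta$ a primitive $d$-th root of unity, this gives
\[
(-1)^{\chi(u)}=
\begin{cases}
D_u(1)\,D_u(\zeta)^d & \text{if $d$ is an odd prime,}\\
D_u(1)\,D_u(-1)\,D_u(\zeta)^2 & \text{if $d=4$.}
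\end{cases}
\]
By Corollary~\ref{cor:main} the right-hand side equals~$1$ for every $\mu$-constant monodromy~$u$. For $u=-\id$ it equals $-1$.

\end{document}
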